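\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{sublemma}{}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ba}{\backslash}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\cl}{cl}
\newenvironment{slproof}{\begin{proof}[Subproof]}{\end{proof}}
\setlist[enumerate]{label=\rm(\roman*)}

\begin{document}

\title{Small cocircuits in minimally $k$-connected matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a $k$-connected matroid. We say that $M$ is \emph{minimally $k$-connected} if no single-element deletion of $M$ is $k$-connected. Reid, Wu and Zhou conjectured that Halin's theorem for graphs extends to matroids: such a matroid has a $k$-element cocircuit, provided it has at least $2k+2$ elements. We disprove this for every $k\ge5$, and we find the correct bound. Unless $M$ has exactly $4k-7$ elements, it has a cocircuit of size at most $2k-4$, and arbitrarily large real-representable matroids attain this bound. For binary matroids, we prove the conjecture when $k$ is odd; when $k\ge8$ is even, the correct bound is $k+1$. We also prove two conjectures of Oxley and Walsh on vertical connectivity, and disprove a third.
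\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a $k$-connected matroid. We say that $M$ is \emph{minimally $k$-connected} if $M\ba e$ fails to be $k$-connected for every $e\in E(M)$. The \emph{cogirth} of $M$ is the size of a smallest cocircuit. When $|E(M)|\ge 2k-2$, the cogirth is at least $k$. Reid, Wu and Zhou~\cite{RWZ} conjectured that equality holds whenever $M$ is minimally $k$-connected and $|E(M)|\neq 2k+1$. This is known for $k\le4$. Our main result shows that it is false for every other $k$, and gives the exact bound that replaces it.

\begin{theorem}\label{main}
Let $k\ge5$, and let $M$ be a minimally $k$-connected matroid with at least $2k-2$ elements. Then either
\begin{enumerate}
\item $M$ has cogirth at most $2k-4$, or
\item $M$ is a rank-$k$ paving matroid with $4k-7$ elements and cogirth $2k-3$.
\end{enumerate}
Moreover, there are arbitrarily large real-representable minimally $k$-connected matroids with cogirth $2k-4$, and {\rm(ii)} occurs whenever $4k-7$ is a prime power.
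\end{theorem}

For binary matroids the answer is quite different, and depends on the parity of $k$.

\begin{theorem}\label{binary}
Let $k\ge4$, and let $M$ be a minimally $k$-connected binary matroid with at least $2k-2$ elements. Then either
\begin{enumerate}
\item $M$ has cogirth $k$, or
\item $k$ is even and $M$ has cogirth $k+1$.
\end{enumerate}
Moreover, {\rm(ii)} holds for a matroid with $3^{k/2}$ elements for every even $k\ge8$, and for arbitrarily large matroids for every even $k\ge26$.
\end{theorem}

\emph{Minimally vertically $k$-connected} matroids are defined in the same way, with vertical connectivity in place of Tutte connectivity. Our constructions also give the following.

\begin{theorem}\label{vertical}
Let $k\ge4$.
\begin{enumerate}
\item There are infinitely many minimally vertically $k$-connected matroids with no $k$-element cocircuit.
\item If $k\ge8$ is even, then there is a minimally vertically $k$-connected binary matroid with more than $2k+2$ elements and no $k$-element cocircuit.
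\end{enumerate}
\end{theorem}

\subsection*{Background and motivation}
Halin~\cite{Halin} proved that every minimally $k$-connected graph has a vertex of degree $k$. Results of this kind drive inductive arguments: either something can be deleted without harming the connectivity, or there is a small local structure to work with. Whether the same is true of matroids, with cocircuits in the role of vertices, is Problem~14.4.9 in the first edition of Oxley's book~\cite{Ox92}.

The answer is yes for $k=2$, by Murty~\cite{Murty}, and for $k=3$, by Wong~\cite{Wong}. Reid, Wu and Zhou~\cite{RWZ} showed that for $k=4$ there is a single exception, a $9$-element matroid $N_9$. For each $k\ge5$ they found an exception with $2k+1$ elements, and they conjectured that no other size is possible. The best upper bounds that we know of are due to Costalonga, Deng and Zhou~\cite{CDZ}: the cogirth is at most $2k-3$, and it is at most $2k-4$ for binary matroids. Thus, for $k\ge5$, the largest cogirth of a large minimally $k$-connected matroid was known only to lie between $k$ and $2k-3$. Theorem~\ref{main} determines it, and Theorem~\ref{binary} lowers the binary bound from $2k-4$ to $k+1$.

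Vertical connectivity is the notion that directly generalises vertex connectivity. Oxley and Walsh~\cite[Problem~1.3]{OW} asked whether every minimally vertically $k$-connected matroid with at least $2k+2$ elements has a $k$-element cocircuit, and proved that this is so for binary matroids when $k=4$. They conjectured that there are infinitely many counterexamples for $k=4$, and indeed for every $k\ge4$ \cite[Conjectures~1.6 and~4.3]{OW}, but that there are no binary counterexamples \cite[Conjecture~4.2]{OW}. Theorem~\ref{vertical} proves the first two conjectures and disproves the third.

Some binary cases remain. We do not know whether Theorem~\ref{binary}(ii) can occur for $k=6$, and we do not decide whether Theorem~\ref{vertical}(ii) extends to $k=6$ or to odd $k$.

\subsection*{The structure of the paper}
Our approach comes from the work of Brettell, Whittle and Williams on detachable pairs in $3$-connected matroids. In proving \cite[Theorem~7.4]{BWW}, they choose a minimal $3$-separating set $X$ and uncross it with the separations that prevent elements of $X$ from being removed. Minimality forces such a separation to cut $X$ into two equal parts, and the resulting structure is rigid enough to analyse. We do the same with a smallest side of a $(k-1)$-separation of a single-element deletion, and we then compare the bisections that arise from different elements. Our main examples are modelled on their spike-like $3$-separators, in which the union of any two legs is a cocircuit. Here the legs have $k-2$ elements, and they are positioned so that each element is made indispensable by one other leg.

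After the preliminaries, we construct the examples: the paving matroids in Section~\ref{secpaley}, the spike-like matroids in Section~\ref{secspike}, and the binary matroids in Section~\ref{secbinary}. The upper bounds, and with them the three theorems, are proved in Section~\ref{secside}.

\section{Preliminaries}

For undefined terms, see Oxley~\cite{Ox11}. We often write $e$ for $\{e\}$. Throughout the paper,
\[ n=k-1. \]

\subsection*{Connectivity}
Let $M$ be a matroid on $E$. For $X\subseteq E$, put $\nu(X)=|X|-r(X)$ and $\nu^*(X)=|X|-r^*(X)$. The connectivity function is
\begin{equation}\label{lam}
\begin{aligned}
\lambda(X)&=r(X)+r(E-X)-r(M)\\
&=r(X)-\nu^*(X)=|X|-\nu(X)-\nu^*(X).
\end{aligned}
\end{equation}
It is submodular, and is invariant under complementation and duality. Consequently
\begin{equation}\label{posi}
\lambda(X-Y)+\lambda(Y-X)\le\lambda(X)+\lambda(Y).
\end{equation}

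A partition $(X,Y)$ of $E$ with $\lambda(X)<j$ is a \emph{$j$-separation} if $|X|,|Y|\ge j$, and is a \emph{vertical $j$-separation} if $r(X),r(Y)\ge j$. The matroid is \emph{(vertically) $k$-connected} if it has no (vertical) $j$-separation with $j<k$. Thus $M$ is $k$-connected if and only if
\begin{equation}\label{kconn}
\lambda(X)\ge\min\{|X|,|E-X|,n\}\quad\text{for all }X\subseteq E.
\end{equation}
If $M$ is $k$-connected and $|E|\ge2n$, then, by \eqref{lam} and \eqref{kconn}, every set of at most $n$ elements is independent and coindependent. We use this fact freely.

Since a vertical $j$-separation is a $j$-separation, we have the following.

\begin{lemma}\label{both}
Let $M$ be $k$-connected. If $M\ba e$ has a vertical $n$-separation for every element $e$, then $M$ is both minimally $k$-connected and minimally vertically $k$-connected.
\end{lemma}

\subsection*{Paving matroids}
A matroid $M$ is \emph{paving} if every circuit has at least $r(M)$ elements. The next lemma is part of \cite[Proposition~2.1.24]{Ox11}.

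\begin{lemma}\label{paving}
Let $\mathcal H$ be a family of at least two subsets of $E$, each of size at least $n$, such that every $n$-element subset of $E$ is contained in exactly one member of $\mathcal H$. Then $\mathcal H$ is the set of hyperplanes of a paving matroid of rank $n+1$.
\end{lemma}

\subsection*{Binary matroids}
We identify sets with their characteristic vectors over $\mathrm{GF}(2)$. In a binary matroid, the members of the cycle space that are contained in $X$ form a subspace of dimension $\nu(X)$, and the members of the cocycle space that are contained in $X$ form a subspace of dimension $\nu^*(X)$. We need Plotkin's bound.

\begin{lemma}\label{plotkin}
Let $W$ be a $d$-dimensional space of subsets of $X$ in which each non-empty member has at least $w$ elements. Then $(2^d-1)w\le2^{d-1}|X|$. In particular, if $d\ge2$, then $|X|\ge 3w/2$.
\end{lemma}
\begin{proof}
Each element of $X$ lies in at most half of the members of $W$.
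\end{proof}

\section{Paley graphs}\label{secpaley}

In this section, we show that outcome (ii) of Theorem~\ref{main} is needed. When $k=4$, the matroid below is $N_9$, which was obtained from a block design in~\cite{RWZ}.

\begin{proposition}\label{paley}
Let $k\ge4$ be such that $4k-7$ is a prime power. Then there is a minimally $k$-connected rank-$k$ paving matroid with $4k-7$ elements and cogirth $2k-3$.
\end{proposition}
\begin{proof}
Let $E$ be the vertex set of the Paley graph of order $4n-3$. This graph is $(2n-2)$-regular, adjacent vertices have $n-2$ common neighbours, and non-adjacent vertices have $n-1$. Let $A_e$ be the set of neighbours of $e$, and let $B_e=E-(A_e\cup e)$. For distinct $e$ and $f$, we have $|A_e\cap B_f|=n-1$, while the numbers $|A_e\cap A_f|$ and $|B_e\cap B_f|$ are $n-2$ and $n-1$ in some order. So, by Lemma~\ref{paving}, the sets $A_e$ and $B_e$, together with the $n$-element sets contained in none of them, are the hyperplanes of a paving matroid $M$ of rank $n+1$.

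The largest hyperplanes have $2n-2$ elements, so the cogirth is $2n-1$. If $|X|\le|E-X|$, then $E-X$ is spanning, and so $\lambda(X)=r(X)\ge\min\{|X|,n\}$. Hence $M$ is $k$-connected. Finally, $(A_e,B_e)$ is an $n$-separation of $M\ba e$.
\end{proof}

\section{Spike-like matroids}\label{secspike}

In this section, we construct arbitrarily large minimally $k$-connected matroids with cogirth $2k-4$. Along the way we obtain the matroids needed for the case $k=4$ of Theorem~\ref{vertical}.

Fix $n\ge4$ and $m\ge2^n$, and note that $m\ge2n+2$. For $u\in\Z_m$, let
\[ I_u=\{u+2^i-1: 0\le i\le n-1\}\subseteq\Z_m. \]
Then $|I_u|=n$ and $u\in I_u$. The differences $2^i-2^j$, for distinct $i,j\in\{0,\dots,n-1\}$, are distinct modulo $m$, so
\begin{equation}\label{linear}
|I_u\cap I_v|\le1\quad\text{whenever }u\ne v.
\end{equation}

Let $H=\R^{n-1}$. Choose linear functionals $\varphi_p$ on $H$, for $p\in\Z_m$, whose $m(n-1)$ coefficients are algebraically independent over $\mathbb Q$. Any $n-1$ of these functionals are linearly independent. Let $H_u=\ker\varphi_u$; then $H_u+H_v=H$ for $u\ne v$. Let
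\[ S=H\oplus\bigoplus_{u\in\Z_m}\R z_u. \]

The ground set $E$ is the union of the \emph{legs} $L_u=\{(u,p):p\in I_u-u\}$, each of which has $n-1$ elements. The map $H_u\to\R^{L_u}$ whose $(u,p)$-coordinate is $\varphi_p$ is injective, so it extends to an isomorphism $H_u\oplus\R z_u\to\R^{L_u}$. We represent the elements of $L_u$ by the preimages of the standard basis vectors under this isomorphism.

\begin{definition}
Let $N_{n,m}$ be the matroid on $E$ represented by these vectors of $S$. Let $M_{n,m}$ be the matroid represented by their images in $S/\R z$, where $z=\sum_u z_u$.
\end{definition}

We abbreviate these matroids to $N$ and $M$. If $\emptyset\ne X\subseteq L_u$, then the span of $X$ in $S$ meets $H$ in the subspace
\begin{equation}\label{VX}
V(X)=\{y\in H:\varphi_p(y)=0\text{ for all }p\in I_u\text{ with }(u,p)\notin X\}.
\end{equation}
This subspace is defined by $n-|X|$ independent equations, so it has dimension $|X|-1$. The span of $X$ is therefore generated by $V(X)$ and one vector of $z_u+H$. For an arbitrary $X\subseteq E$, let $V(X)$ be the sum of the spaces $V(X\cap L_u)$ over the legs that $X$ meets. Then
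\begin{equation}\label{rank}
r_N(X)=\dim V(X)+|\{u:X\cap L_u\ne\emptyset\}|.
\end{equation}
In particular, $E$ spans $S$, so $r(N)=n-1+m$ and $r(M)=r(N)-1$. We always have $r_M(X)\ge r_N(X)-1$. If $X$ avoids some leg, then $X$ does not span $z$, and so $r_M(X)=r_N(X)$.

\begin{lemma}\label{girth}
Every circuit of $N$ has more than $n$ elements.
\end{lemma}
\begin{proof}
Suppose $X$ is a circuit with $|X|\le n$. Say $X$ meets $s$ legs, one of which is $L_u$. As legs are independent, $s\ge2$. Let $X_u=X\cap L_u$ and $X'=X-L_u$. Since $X'$ is independent, \eqref{rank} gives $\dim V(X')=|X'|-(s-1)$.

Let $J$ be the union of the sets $I_v$ over the legs $L_v$ that meet $X'$. By \eqref{VX}, the space $V(X')$ has a basis whose coordinates lie in the field generated by the coefficients of the functionals $\varphi_p$ with $p\in J$. By \eqref{linear}, at least
\[ n-|X_u|-(s-1)\ge\dim V(X') \]
of the functionals that define $V(X_u)$ have their index outside $J$. Their coefficients are algebraically independent over that field, so they have no common non-zero root in $V(X')$. Hence $V(X_u)\cap V(X')=\{0\}$. Now $\dim V(X)=|X|-s$, and \eqref{rank} shows that $X$ is independent; a contradiction.
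\end{proof}

\begin{lemma}\label{lambdas}
Let $(X,Y)$ be a partition of $E$. Then, up to swapping $X$ and $Y$, one of the following holds:
\begin{enumerate}
\item $\lambda_N(X)\ge n-1$ and $\lambda_M(X)\ge n$;
\item $\lambda_N(X)=\lambda_M(X)=|X|$; or
\item $X$ is a leg and $\lambda_M(X)=|X|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $s$ be the number of legs that meet both $X$ and $Y$. By \eqref{rank},
\[ \lambda_N(X)=\dim V(X)+\dim V(Y)-(n-1)+s. \]
If neither $X$ nor $Y$ contains two legs, then $s\ge m-2\ge2n$. So $\lambda_N(X)\ge n+1$, and (i) holds because $\lambda_M(X)\ge\lambda_N(X)-1$.

We may therefore assume that $Y$ contains two legs. Then $V(Y)=H$ and $r_M(X)=r_N(X)$. If $X$ contains no leg, then $Y$ is spanning in both $N$ and $M$, so $\lambda_N(X)=\lambda_M(X)=r_N(X)$. In this case (i) or (ii) holds, by Lemma~\ref{girth}.

Finally, suppose $X$ contains a leg. Then $r_M(Y)=r_N(Y)$, so
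\[ \lambda_M(X)-1=\lambda_N(X)=\dim V(X)+s. \]
If $X$ is a leg, then the right-hand side is $n-2$, and (iii) holds. Otherwise $s\ge1$ or $X$ contains two legs, so the right-hand side is at least $n-1$, and (i) holds.
\end{proof}

\begin{proposition}\label{spike}
Let $k\ge5$. Then $M_{n,m}$ is minimally $k$-connected and minimally vertically $k$-connected, and it has cogirth $2k-4$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lambdas} and \eqref{kconn}, $M$ is $k$-connected.

Let $e=(u,v)$ be an element of $M$. Let $A=L_v\cup(L_u-e)$ and $B=E-(L_u\cup L_v)$. By \eqref{VX}, we have $V(L_u-e)=H_u\cap H_v$, so $V(A)=H_v$. Hence
\begin{equation}\label{rankA}
r_M(A)=r_N(A)=(n-2)+2=n.
\end{equation}
Also, $r_M(B)=(n-1)+(m-2)=r(M)-1$. So $(A,B)$ is a vertical $n$-separation of $M\ba e$, and Lemma~\ref{both} applies.

As $B$ is not spanning, $M$ has a cocircuit of size at most $2n-2$. Now let $X$ be a set with at most $2n-3$ elements. Then $E-X$ contains two legs, and $X$ contains at most one. If $X$ contains no leg, then $E-X$ spans $N$, and hence $M$. If $X$ contains one leg, then $r_M(E-X)=r_N(E-X)=r(N)-1=r(M)$. So $X$ is coindependent, and the cogirth is $2n-2=2k-4$.
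\end{proof}

\begin{proposition}\label{four}
For each $m\ge16$, the dual of $N_{4,m}$ is minimally vertically $4$-connected and has no $4$-element cocircuit.
\end{proposition}
\begin{proof}
Let $N=N_{4,m}$, so that each leg has three elements and $r(N)=m+3$. By Lemma~\ref{girth}, every cocircuit of $N^*$ has at least five elements.

Suppose $(X,Y)$ is a vertical $j$-separation of $N^*$ with $j\le3$. Then neither $X$ nor $Y$ spans $N^*$, so each contains a cocircuit of $N^*$, and $|X|,|Y|\ge5$. Lemma~\ref{lambdas} now gives $\lambda_N(X)\ge3$; a contradiction. So $N^*$ is vertically $4$-connected.

Let $a\in E$. Write the leg containing $a$ as $L_u=\{a,b,e\}$, where $e=(u,v)$. Let $X=L_v\cup b$ and $Y=E-(X\cup a)$. Then $r_N(X\cup a)=4$ by \eqref{rankA}, and $r_N(Y\cup a)=m+2$ by \eqref{rank}. Thus
\[ \lambda_{N^*\ba a}(X)=\lambda_{N/a}(X)=3+(m+1)-(m+2)=2. \]
Since $X$ and $Y$ each have at least four elements, Lemma~\ref{lambdas} gives $r_{N^*}(X)\ge\lambda_N(X)\ge3$ and $r_{N^*}(Y)\ge\lambda_N(Y)\ge3$. So $(X,Y)$ is a vertical $3$-separation of $N^*\ba a$.
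\end{proof}

\section{Idempotent graphs}\label{secbinary}

In this section, we construct the binary examples. A simple graph $G$ with vertex set $V$ is \emph{idempotent} if its adjacency matrix $\Gamma$ satisfies $\Gamma^2=\Gamma$ over $\mathrm{GF}(2)$. In that case $P_1=\Gamma$ and $P_0=\Gamma+I$ are complementary symmetric projections. Their images $W_1$ and $W_0$ therefore satisfy $W_0=W_1^\perp$ and $W_0\cap W_1=\{0\}$. Let $M_G$ be the binary matroid on $V$ with cycle space $W_1$ and cocycle space $W_0$. For $\theta\in\{0,1\}$, let $w_\theta(G)$ be the least size of a non-empty member of $W_\theta$. Thus $w_0(G)$ is the cogirth of $M_G$. The diagonal of $\Gamma^2$ is zero, so all degrees are even, and hence $w_1(G)$ is even.

Let $G^+$ be the Cartesian product of $G$ with a triangle, on the vertex set $V\times\Z_3$. Its adjacency matrix is a sum of two commuting idempotents, so $G^+$ is idempotent. If $G$ is $k$-regular, then $G^+$ is $(k+2)$-regular. We show that, when this operation is repeated, the connectivity of the matroid catches up with the degree of the graph.

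The spaces $W_\theta$ are known in coding theory as codes with complementary duals \cite{Ishizuka,KR}, and the passage from $G$ to $G^+$ acts on them as Turyn's construction \cite[Chapter~18]{MS}. The idea of uncrossing a smallest separating set with its image under an automorphism, used in Lemma~\ref{boost}, goes back to Mader~\cite{Mader} and Watkins~\cite{Watkins}.

\begin{lemma}\label{cutrank}
Let $G$ be idempotent, and let $X\subseteq V$. Then $\lambda_{M_G}(X)$ is the rank of the submatrix of $\Gamma$ with rows $V-X$ and columns $X$. In particular, if $G$ is connected, then so is $M_G$.
\end{lemma}
\begin{proof}
The kernel of this submatrix consists of the sets $y\subseteq X$ with $\Gamma y\subseteq X$. As $y=P_0y+P_1y$, it is the direct sum of the space of cycles contained in $X$ and the space of cocycles contained in $X$. Now apply \eqref{lam}.
\end{proof}

\begin{lemma}\label{weights}
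Let $G$ be a connected $k$-regular idempotent graph, where $k\ge2$, and let $\theta\in\{0,1\}$. Then
\[ w_\theta(G^+)\ge\min\left\{k+3-\theta,\ w_\theta(G)+4,\ \tfrac32w_{1-\theta}(G)\right\}. \]
\end{lemma}
\begin{proof}
Write $w_\theta=w_\theta(G)$. As $M_G$ is connected, $w_\theta\ge2$. Let $(y_0,y_1,y_2)$, where each $y_i\subseteq V$, be a non-zero $\theta$-eigenvector of the adjacency matrix of $G^+$. Let $w=|y_0|+|y_1|+|y_2|$ and $x=y_0+y_1+y_2$. The eigenvector equation says that $P_\theta y_i=x$ for each $i$. So $x\in W_\theta$, and $y_i+y_j\in W_{1-\theta}$ for all $i$ and $j$.

If the $y_i$ are distinct, then $|y_i|+|y_j|\ge w_{1-\theta}$ for $i\ne j$, so $w\ge\frac32w_{1-\theta}$. If they are all equal, then they equal $x$, and $w\ge3w_\theta\ge w_\theta+4$. Otherwise, two of them equal some non-empty set $y$, and the third is $x=P_\theta y$. If $x=0$, then $w\ge2w_{1-\theta}$. If $|y|=1$, then $w=(k+1-\theta)+2$. In the remaining case, $w\ge w_\theta+4$.
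\end{proof}

\begin{lemma}\label{boost}
Let $G$ be idempotent, and let $c$ and $d$ be positive integers such that $d\le\frac32c+2$ and $3|V|>6c+4d-10$. If $M_G$ is $(c+1)$-connected and $w_0(G^+),w_1(G^+)\ge d+1$, then $M_{G^+}$ is $(d+1)$-connected.
\end{lemma}
\begin{proof}
Let $\lambda$ and $\lambda^+$ be the connectivity functions of $M_G$ and $M_{G^+}$, and let $E=V\times\Z_3$. Suppose the lemma fails, and let $X$ be a smallest set with $\lambda^+(X)<\min\{|X|,|E-X|,d\}$. Then $|X|\le\frac32|V|$, and $\lambda^+(Y)\ge\min\{|Y|,d\}$ whenever $|Y|<|X|$.

\begin{sublemma}\label{Xbig}
$|X|\ge\frac32(d+1)$.
\end{sublemma}
\begin{slproof}
As $\lambda^+(X)<|X|$, the set $X$ contains a circuit or a cocircuit, so $|X|\ge d+1$. Hence $\lambda^+(X-x)\ge d>\lambda^+(X)$ for each $x\in X$. By \eqref{lam}, each $x\in X$ is in both a circuit and a cocircuit contained in $X$. But $X$ is not both a circuit and a cocircuit, because the cycle and cocycle spaces meet trivially. So $X$ contains two circuits or two cocircuits, and Lemma~\ref{plotkin} applies.
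\end{slproof}

For $j\in\{1,2,3\}$, let $T_j$ be the set of vertices $v$ for which $X$ contains at least $j$ elements of $\{v\}\times\Z_3$, and let $t_j=|T_j|$. Then $|X|=t_1+t_2+t_3$. Let $\mu=t_1-t_3$, and let $\sigma$ be the automorphism $(v,i)\mapsto(v,i+1)$ of $G^+$.

\begin{sublemma}\label{mu}
$\mu\le d-1$.
\end{sublemma}
\begin{slproof}
Suppose $t_2=0$. Choose $i$ so that $V\times\{i\}$ contains at most a third of $X$. In the adjacency matrix of $G^+$, the columns $(v,j)\in X$ with $j\ne i$, and the corresponding rows $(v,i)\notin X$, form an identity matrix. So $\lambda^+(X)\ge\frac23|X|>d$, by Lemma~\ref{cutrank} and \ref{Xbig}; a contradiction.

Thus $t_2>0$, and so $\mu<|X|$. Each of $X-\sigma X$ and $\sigma X-X$ has $\mu$ elements. By \eqref{posi} and the choice of $X$, we have $\min\{\mu,d\}\le\lambda^+(X)\le d-1$.
\end{slproof}

\begin{sublemma}\label{sum}
$\min\{t_1,c\}+\min\{t_2,c\}+\min\{t_3,c\}\le\lambda^+(X)\le d-1$.
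\end{sublemma}
\begin{slproof}
The elements lying in at least $j$ of the sets $X$, $\sigma X$ and $\sigma^2X$ are those of $T_j\times\Z_3$. Three applications of submodularity give $\sum_j\lambda^+(T_j\times\Z_3)\le3\lambda^+(X)$. By Lemma~\ref{cutrank}, $\lambda^+(T_j\times\Z_3)=3\lambda(T_j)$. So $\sum_j\lambda(T_j)\le\lambda^+(X)$.

Next, $3t_1-2\mu\le|X|\le\frac32|V|$. By \ref{mu} and the hypothesis on $|V|$,
\[ |V|-t_1\ge\tfrac12|V|-\tfrac23(d-1)>c-1. \]
Hence $|V-T_j|\ge c$, and so $\lambda(T_j)\ge\min\{t_j,c\}$, for each $j$.
\end{slproof}

Since $\lambda^+(X)<|X|$, it follows from \ref{sum} that $t_1>c$. Suppose $t_2\le c$. Then $t_2+t_3\le d-1-c$, so
\[ \tfrac32(d+1)\le|X|=\mu+t_2+2t_3\le d-1+\tfrac32(d-1-c). \]
This gives $d\ge\frac32c+4$; a contradiction. So $t_2>c$. Now $2c+\min\{t_3,c\}\le\frac32c+1$, by \ref{sum}. Thus $t_3=0$ and $c\le2$, so $d\le5$. But $\frac32(d+1)\le|X|\le2\mu\le2(d-1)$, which gives $d\ge7$. This contradiction completes the proof.
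\end{proof}

\begin{proposition}\label{binex}
For each even $k\ge8$, there is a binary matroid with $3^{k/2}$ elements and cogirth $k+1$ that is minimally $k$-connected and minimally vertically $k$-connected. For each even $k\ge26$, there are arbitrarily large binary matroids with cogirth $k+1$ and both minimality properties.
\end{proposition}
\begin{proof}
Call a $k$-regular idempotent graph $G$ \emph{good} if $|V|\ge4k$, the matroid $M_G$ is $k$-connected, and $w_0(G)\ge k+1$. Let $e$ be a vertex of a good graph, and let $A$ be its set of neighbours. Then $A=P_1e$ is a $k$-element circuit, and $A\cup e=P_0e$ is a $(k+1)$-element cocircuit. So $M_G$ has cogirth $k+1$, and $(A,V-(A\cup e))$ is a vertical $(k-1)$-separation of $M_G\ba e$. By Lemma~\ref{both}, it is enough to find good graphs.

If $G$ is good and $k\ge6$, then $G^+$ is good. Indeed, Lemma~\ref{weights} gives $w_0(G^+)\ge k+3$ and $w_1(G^+)\ge k+2$, and Lemma~\ref{boost} applies with $(c,d)=(k-1,k+1)$. So it remains to handle $k=8$ and $k=26$.

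Start with a triangle, for which $(w_0,w_1)=(3,2)$, and apply the operation $G\mapsto G^+$ three times. By Lemma~\ref{weights} and the evenness of $w_1$, the successive pairs $(w_0,w_1)$ are at least $(3,4)$, $(6,6)$ and $(9,8)$. Lemma~\ref{boost} applies with $(c,d,|V|)$ equal to $(1,2,3)$, $(2,5,9)$ and $(5,7,27)$ in turn. So the resulting $8$-regular graph on $81$ vertices is good.

For $k=26$, take any connected simple cubic graph, and truncate it by replacing each vertex with a triangle. Let $\Delta$ be the adjacency matrix of the union of these triangles, and let $\Pi$ be that of the perfect matching formed by the other edges. Then $\Delta^2=\Delta$. The matrix $\Lambda=\Delta\Pi+\Pi\Delta$ is the adjacency matrix of a $4$-regular graph: for each matching edge $xy$, it joins $x$ to the other two vertices in the triangle of $y$, and vice versa. Moreover, $\Delta\Lambda+\Lambda\Delta=\Lambda$. Let $J$ be the $2\times2$ all-ones matrix. As $J^2=0$, the matrix
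\[ \Gamma=\Delta\otimes I_2+\Lambda\otimes J \]
is idempotent. It is the adjacency matrix of a connected $10$-regular graph, which has at least $24$ vertices and can be arbitrarily large.

Apply $G\mapsto G^+$ eight times. Lemma~\ref{weights} gives the following lower bounds $w$ on $\min\{w_0,w_1\}$.
\[
\begin{array}{c|ccccccccc}
\text{degree}&10&12&14&16&18&20&22&24&26\\ \hline
w&2&3&5&8&12&16&20&24&26
\end{array}
\]
At each step Lemma~\ref{boost} applies, with $c+1$ and $d+1$ the consecutive values of $w$, so each of the matroids is $w$-connected. At the last step, Lemma~\ref{weights} gives $w_0\ge\min\{27,28,36\}=27$. So the final graph is good.
\end{proof}

\section{A smallest side}\label{secside}

In this section, we prove the upper bounds. Until the proofs of the main theorems, we assume that $k\ge4$, and that $M$ is a minimally $k$-connected matroid on $E$ with $|E|\ge2n$ and with no $k$-element cocircuit.

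\begin{definition}
Let $e\in E$. If $(A,B)$ is an $n$-separation of $M\ba e$, then $A$ and $B$ are \emph{complementary sides} of $e$.
\end{definition}

As $e$ is not a coloop, every $X\subseteq E-e$ satisfies
\begin{equation}\label{del}
\lambda(X\cup e)=
\begin{cases}
\lambda_{M\ba e}(X)&\text{if }e\in\cl(X),\\
\lambda_{M\ba e}(X)+1&\text{otherwise.}
\end{cases}
\end{equation}

\begin{lemma}\label{sides}
Every element $e$ has a side. Moreover, if $A$ is a side of $e$, then
\begin{enumerate}
\item $\lambda(A)=\lambda(A\cup e)=n$ and $e\notin\cl(A)$;
\item $e$ is in a cocircuit contained in $A\cup e$; and
\item if $X\subseteq A$, with $|X|\ge n$ and $\lambda(X\cup e)\le n$, then $X$ is a side of $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
The matroid $M\ba e$ has a $j$-separation $(A,B)$ for some $j\le n$, and we may assume that $|B|\ge n$. By \eqref{kconn} and \eqref{del}, $\min\{j+1,n\}\le\lambda(A\cup e)\le j$. So $j=n$.

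Now let $A$ and $B$ be any complementary sides of $e$. By \eqref{kconn} and \eqref{del}, we have $\lambda(A\cup e)=\lambda(B\cup e)=n$ and $e\notin\cl(A)\cup\cl(B)$. This gives (i) and (ii). Part (iii) follows from \eqref{del}, as $e\notin\cl(X)$.
\end{proof}

\begin{lemma}\label{uncross}
Let $A$ and $B$ be complementary sides of $e$, and let $C$ and $D$ be complementary sides of $f$, where $f\in A$ and $e\in C$.
\begin{enumerate}
\item If $|B\cap D|\ge n$, then either $|A\cap C|\le n-2$ or $A\cap C$ is a side of $f$.
\item If $|B\cap C|\ge n-1$, then either $|A\cap D|\le n-1$ or $A\cap D$ is a side of $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), the complement of $A\cup C$ is $B\cap D$, so $\lambda(A\cup C)\ge n$. Applying submodularity to $C\cup f$ and each of $A$ and $A\cup e$, we obtain
\[ \lambda((A\cap C)\cup f)\le n\quad\text{and}\quad\lambda((A\cap C)\cup\{e,f\})\le n. \]
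If $|A\cap C|\ge n$, then $A\cap C$ is a side of $f$, by Lemma~\ref{sides}(iii). If $|A\cap C|=n-1$, then the $k$-element set $(A\cap C)\cup\{e,f\}$ is a circuit or a cocircuit. It is not a circuit, since $e\notin\cl(A)$, and it is not a cocircuit, by hypothesis. This proves (i).

For (ii), the complement of $A\cup D$ is $(B\cap C)\cup e$, so $\lambda(A\cup D)\ge n$. Applying submodularity to $A$ and $D\cup f$ gives $\lambda((A\cap D)\cup f)\le n$, and we use Lemma~\ref{sides}(iii) again.
\end{proof}

The next lemma recovers the bound $2k-3$ of Costalonga, Deng and Zhou~\cite{CDZ}. By a \emph{smallest side} we mean one of least size among the sides of all elements.

\begin{lemma}\label{small}
If $A$ is a smallest side, then $n+1\le|A|\le2n-2$.
\end{lemma}
\begin{proof}
The lower bound follows from Lemma~\ref{sides}(ii). Suppose every side has at least $2n-1$ elements. Let $A$ and $B$ be complementary sides of $e$, let $f\in A$, and let $C$ and $D$ be complementary sides of $f$ with $e\in C$. By the choice of $A$, neither $A\cap C$ nor $A\cap D$ is a side.

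If $|A\cap D|\le n-1$, then $|B\cap D|\ge n$. So $|A\cap C|\le n-2$, by Lemma~\ref{uncross}(i), and $|A|\le2n-2$; a contradiction. Thus $|A\cap D|\ge n$. Now $|B\cap C|\le n-2$, by Lemma~\ref{uncross}(ii). So $|A\cap C|\ge n$, and Lemma~\ref{uncross}(i) gives $|B\cap D|\le n-1$. But then $|B|\le2n-3$; a contradiction.
\end{proof}

We first deal with binary matroids.

\begin{proposition}\label{binup}
If $M$ is binary, then $k$ is even and $M$ has cogirth $k+1$.
\end{proposition}
\begin{proof}
Let $A$ be a smallest side, say of $e$, and let $t=|A|-n$. By \eqref{lam}, $t=\nu(A)+\nu^*(A)$. Let $d=\max\{\nu(A),\nu^*(A)\}$, and suppose $d\ge2$. By Lemma~\ref{plotkin}, $|A|\ge\frac32(n+1)$, so $t\ge\frac12(n+3)$. By Lemmas~\ref{plotkin} and~\ref{small}, we also have $(2^d-1)(n+1)\le2^d(n-1)$, that is, $2^d\le\frac12(n+1)$. As $t\le2d\le2^d$, this is a contradiction. So $d\le1$, and $t\le2$.

Suppose $\nu^*(A)=1$. Then $\nu^*(A\cup e)=2$, by Lemma~\ref{sides}(ii). Every cocircuit has at least $n+2$ elements, so Lemma~\ref{plotkin} gives $n+3\ge\frac32(n+2)$, which is false. Therefore $\nu^*(A)=0$ and $t=\nu(A)=1$. It follows that $A$ is a $k$-element circuit and $A\cup e$ is a cocircuit. In a binary matroid, a circuit and a cocircuit meet in an even number of elements, so $k$ is even.
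\end{proof}

In general, it remains to analyse equality in the upper bound of Lemma~\ref{small}.

\begin{proposition}\label{extremal}
Suppose $k\ge5$ and $M$ has cogirth at least $2k-3$. Then $M$ is a rank-$k$ paving matroid with $4k-7$ elements and cogirth $2k-3$.
\end{proposition}
\begin{proof}
Every cocircuit has at least $2n-1$ elements, so every side has at least $2n-2$. Call a side \emph{tight} if it has exactly $2n-2$ elements. If $X$ is a tight side of $x$, then $X\cup x$ is a cocircuit, by Lemma~\ref{sides}(ii). Hence $X$ is coindependent, $r(X)=\lambda(X)=n$, and any $n$ elements of $X$ span $X$.

By Lemma~\ref{small}, some element $e$ has a tight side $A$. Let $B$ be the complementary side, and let $F=A\cup e$. We begin by showing that each element of $A$ bisects the rest of $F$.

\begin{sublemma}\label{bisect}
If $f\in A$, then every side of $f$ contains exactly $n-1$ elements of $F$.
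\end{sublemma}
\begin{slproof}
Let $C$ and $D$ be complementary sides of $f$, with $e\in C$. Neither spans $f$, so $|A\cap C|$ and $|A\cap D|$ are at most $n-1$. Their sum is $2n-3$. If $|A\cap D|=n-2$, then $|B\cap D|\ge n$ and $|A\cap C|=n-1$, contradicting Lemma~\ref{uncross}(i). So $|A\cap D|=n-1$ and $|A\cap C|=n-2$.
\end{slproof}

\begin{sublemma}\label{pairs}
Let $f$ and $g$ be distinct elements of $A$. Let $P$ and $Q$ be complementary sides of $f$, and let $P'$ and $Q'$ be complementary sides of $g$, where $g\in P$ and $f\in P'$. Then either
\begin{enumerate}
\item $P$ and $P'$ are tight and $|P\cap P'|=n-2$, or
\item $Q$ and $Q'$ are tight and $|Q\cap Q'|=n-1$.
\end{enumerate}
\end{sublemma}
\begin{slproof}
By \ref{bisect}, $Q\cap F$ and $Q'\cap F$ are $(n-1)$-element subsets of the $(2n-3)$-element set $F-\{f,g\}$, so they meet. Hence each of $Q\cap P'$ and $P\cap Q'$ contains at most $n-2$ elements of $F$. The same is true of $P\cap P'$, since $g\in P-P'$. By \ref{bisect}, none of these three sets is a side of $f$ or of $g$.

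By Lemma~\ref{uncross}(i), either $|P\cap P'|\le n-2$ or $|Q\cap Q'|\le n-1$. We have
\[ |P|=|P\cap P'|+|P\cap Q'|+1\quad\text{and}\quad|Q|=|Q\cap Q'|+|Q\cap P'|, \]
and similarly for $P'$ and $Q'$. As every side has at least $2n-2$ elements, in either case both $|P\cap Q'|$ and $|Q\cap P'|$ are at least $n-1$. Applying Lemma~\ref{uncross}(ii) with $f$ and $g$ in each order, we see that both equal $n-1$. Now the same equations give (i) in the first case, and (ii) in the second.
\end{slproof}

If $B$ is tight, then $|E|=4n-3=4k-7$, and $r(M)=r(B)+1=k$. As every circuit has at least $k$ elements, and $F$ is a cocircuit of size $2k-3$, the proposition holds. So assume, towards a contradiction, that $|E|\ge4n-2$.

For each $f\in A$, fix a pair of complementary sides of $f$. By \ref{pairs} and the bound on $|E|$, exactly one of them is tight; call it $A_f$. Put $A_e=A$. By \ref{pairs}, any two distinct elements $f,g\in A$ satisfy one of the following:
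\begin{enumerate}[label=\rm(\alph*)]
\item $f\in A_g$, $g\in A_f$, and $|A_f\cap A_g|=n-2$; or
\item $f\notin A_g$, $g\notin A_f$, and $|A_f\cap A_g|=n-1$.
\end{enumerate}
In particular, the cocircuits $A_f\cup f$ and $A_g\cup g$ are distinct. Let $G$ be the graph on $A$ in which $f$ and $g$ are adjacent when (a) holds. The set of neighbours of $f$ is $S_f=A\cap A_f$, and $|S_f|\in\{n-2,n-1\}$ by \ref{bisect}.

\begin{sublemma}\label{twococ}
No set of rank at most $n+1$ contains two cocircuits.
\end{sublemma}
\begin{slproof}
Let $f\in A$. By \ref{bisect}, the cocircuits $F$ and $A_f\cup f$ meet in exactly $n$ elements, so their union has $3n-2$. The complement of this union has at least $n$ elements and has rank at most $r(M)-2$. Hence $r(M)\ge n+2$.

Suppose $W$ contains two cocircuits and $r(W)\le n+1$. Then $\lambda(W)\le n-1$, by \eqref{lam}, and so $|E-W|\le n-1$, by \eqref{kconn}. Thus $E-W$ is coindependent and $W$ is spanning; a contradiction.
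\end{slproof}

\begin{sublemma}\label{triple}
Let $f$, $g$ and $h$ be distinct elements of $F$, one of which is $e$. If $|A_f\cap A_g|=n-1$, then $|A_h\cap(A_f\cup A_g)|\le n-1$.
\end{sublemma}
\begin{slproof}
By submodularity, $r(A_f\cup A_g)\le n+1$. If the claim fails, then $A_f\cup A_g$ spans $A_h$, so $W=A_f\cup A_g\cup A_h$ has rank at most $n+1$. As $A\subseteq W$, the set $W$ contains the cocircuit $A_x\cup x$ for both elements $x$ of $\{f,g,h\}-e$. This contradicts \ref{twococ}.
\end{slproof}

\begin{sublemma}\label{regular}
The graph $G$ is $(n-2)$-regular.
\end{sublemma}
\begin{slproof}
Suppose $|S_f|=n-1$ for some $f\in A$. For each $h\in A-f$, applying \ref{triple} to $e$, $f$ and $h$ gives
\[ |S_h-S_f|+|A_h\cap A_f|=|A_h\cap(A\cup A_f)|\le n-1. \]
So $|S_h-S_f|\le1$ if $h$ is adjacent to $f$, and $S_h\subseteq S_f$ otherwise. Choose $h\in A-f$ not adjacent to $f$, and choose $g\in S_h$. Then $g$ is adjacent to $f$, yet $\{f,h\}\subseteq S_g-S_f$; a contradiction.
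\end{slproof}

Fix $f\in A$. By \ref{regular}, exactly $n-1$ elements $g\in A-f$ are not adjacent to $f$. For each such $g$, applying \ref{triple} with $h=e$ gives $|S_f\cup S_g|\le n-1$, so $g$ has at least $n-3$ neighbours in $S_f$. On the other hand, each of the $n-2$ vertices of $S_f$ has only $n-3$ neighbours other than $f$. Hence
\[ (n-1)(n-3)\le(n-2)(n-3). \]
Since $n\ge4$, this is the required contradiction.
\end{proof}

We can now assemble the main results.

\begin{proof}[Proof of Theorem~\ref{main}]
If (i) fails, then $M$ has no $k$-element cocircuit, and (ii) holds by Proposition~\ref{extremal}. The examples are given by Proposition~\ref{spike}, where $m$ is arbitrarily large, and by Proposition~\ref{paley}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{binary}]
Combine Propositions~\ref{binup} and~\ref{binex}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vertical}]
Part (i) follows from Proposition~\ref{four} when $k=4$, and from Proposition~\ref{spike} when $k\ge5$, since then $2k-4>k$. Part (ii) follows from Proposition~\ref{binex}.
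\end{proof}

\end{document}
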